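\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global solutions and self-sustained dynamos]{Global solutions and self-sustained dynamos for a model of the Earth's magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedrossian, Schang and Weber constructed Leray--Hopf solutions for a model of the Earth's core in which a homogeneous ball spins at the center of a spherical cavity. We remove these restrictions. The cavity may be any bounded open set, and it may hold finitely many rigid bodies of any shape, which move freely, may collide, and carry their own magnetic permeability. Weak solutions exist for all time, and their energy stays bounded if the heat source does. For the original model we also prove weak--strong uniqueness and dynamo action: for all values of the physical constants, a suitable steady heat source sustains a steady magnetic field of any strength, and a suitable periodic source sustains a field that reverses its polarity.
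\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Earth's magnetic field is attributed to convection of liquid metal around the solid inner core. Buoyancy drives the flow, and the flow regenerates the field against Ohmic loss. Bedrossian, Schang and Weber \cite{BSW} recently formulated this process as a system of equations for the whole core and its insulating exterior, and they proved that the system has weak solutions.

Their theorem leaves several questions open. The inner core is a homogeneous ball with a fixed center, so no interface moves. The energy bound grows exponentially in time, or linearly if the outer temperature is constant. Finally, the theorem does not exclude that the magnetic field of every solution dies out. This paper addresses all three points.

\subsection{Model Description}\label{sec:model}

The core is a bounded open set $\Omega\subset\R^3$. The bodies are compact sets $S_1,\dots,S_N$ of positive measure with $\sum_i1_{S_i}\le1_\Omega$ a.e. Let $\cc R$ be the space of rigid fields $a+\omega\times x$. Each body comes with a subspace $\cc R_i\subset\cc R$ of allowed velocities; for a free body, $\cc R_i=\cc R$. A \emph{motion} is a path $\eta=(\eta_i)\in H^1_{\rm loc}([0,\infty);SE(3)^N)$ with
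\[
\eta_i(0)=\mathrm{id},\qquad \xi_i:=\dot\eta_i\circ\eta_i^{-1}\in\cc R_i .
\]
The bodies occupy $S_i(t)=\eta_i(t)S_i$, and the fluid occupies $F(t)=\Omega\setminus\bigcup_iS_i(t)$.

Let $c$ be any one of the density $\rho$, the permeability $\mu$, the conductivity $\sigma$ and the thermal diffusivity $\kappa$. We take $c=c_f$, a positive constant, in $F(t)$, and $c=c_i\circ\eta_i^{-1}$ in $S_i(t)$. Outside $\Omega$ we take $\mu=\mu_e(x)$. The functions $c_i$ and $\mu_e$ are measurable and lie between positive constants. The exterior is an electrical insulator, and any of the bodies may be declared to be insulators too. We write $I(t)$ for the union of those bodies; their $\sigma_i$ play no role.

In $F(t)$ the velocity satisfies
\begin{equation}\label{eq:NS}
\rho(\partial_tu+u\cdot\nabla u)=\dv\Sigma+\mathsf F,\qquad \dv u=0,\qquad \Sigma=-p\,\mathrm{Id}+2\nu Du+B\otimes H .
\end{equation}
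Here $\nu>0$ is the dynamic viscosity, $Du$ is the symmetric gradient, and $p$ includes the magnetic pressure. The force
\[
\mathsf F=\rho\,(g_0+1_{F}\,\theta g-\ell\times u),\qquad g_0,g,\ell\in L^\infty(\Omega;\R^3),
\]
consists of weight, buoyancy and the Coriolis force. We set $u=\xi_i$ in $S_i(t)$ and $u=0$ outside $\Omega$, with no slip at the interfaces. In the directions $\cc R_i$, body $i$ obeys Newton's laws under the force $\mathsf F$ and the traction $\Sigma n$.

The electromagnetic field satisfies, in all of $\R^3$,
\begin{equation}\label{eq:Maxwell}
\partial_tB=-\curl E,\qquad \dv B=0,\qquad B=\mu H,\qquad J:=\curl H=1_{\Omega\setminus I}\,\sigma(E+u\times B).
\end{equation}

For the temperature $\theta$ we allow two cases. In the first, heat is conducted through all the bodies, and we put $Z=\emptyset$. In the second, the heat flux is prescribed on the inner core $Z=S_1$. In that case we assume that $\R^3\setminus Z$ is a connected Lipschitz domain and that $\Omega$ is the interior of its closure. In $\Omega_\eta=\Omega\setminus\eta_1Z$ we require
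\begin{equation}\label{eq:heat}
\begin{gathered}
\partial_t\theta+u\cdot\nabla\theta=\dv(\kappa\nabla\theta-G)+f,\\
\theta=\Theta\ \text{ on }\partial\Omega,\qquad(\kappa\nabla\theta-G)\cdot n=0\ \text{ on }\eta_1\partial Z,
\end{gathered}
\end{equation}
where $\Theta\in H^1(\R^3)$ is given. The source $(f,G)=(f,G)(t,\eta)\in L^2(\Omega)^{1+3}$ is measurable in $t$ and continuous in $\eta$, and its norm is at most $\gamma(t)$, where $\gamma\in L^2_{\rm loc}[0,\infty)$. By the Riesz representation theorem, this form covers sources in $(H^1)'$ and fluxes in $H^{-1/2}(\partial Z)$.

\emph{The concentric model} of \cite{BSW} is the special case
\[
\Omega=\{|x|<R_o\},\qquad N=1,\qquad Z=S_1=\{|x|\le R_i\},\qquad \cc R_1=\{\omega\times x\},\qquad I=\emptyset .
\]
The fluid fills $\Omega_o=\{R_i<|x|<R_o\}$, the coefficients are constant in each of the three regions, $g_0=0$, and $g=g_*x/|x|$. We take $\ell=Le_3$ in $\Omega_o$ and $\ell=2Le_3$ in $S_1$, which reproduces the Coriolis torque used in \cite{BSW}. The thermal data are a boundary temperature $\theta_b\in H^{1/2}(\partial\Omega)$, a flux $f_b\in H^{-1/2}(\partial S_1)$, and a volume source, again called $f$.

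\subsection{Main Results}

\begin{theorem}\label{thm:exist}
Let $u_0\in L^2(\Omega)$ and $\theta_0\in L^2(\Omega\setminus Z)$, and let $B_0\in L^2(\R^3)$ be divergence-free. Then \eqref{eq:NS}--\eqref{eq:heat} has a weak solution on $[0,\infty)$ in the sense of Definition \ref{def:weak}. For a.e.\ $t$,
\begin{equation}\label{eq:absorb}
\|u(t)\|_{L^2}^2+\|B(t)\|_{L^2}^2+\|\theta(t)\|_{L^2(\Omega_{\eta(t)})}^2\le Ce^{-ct}\|(u_0,B_0,\theta_0)\|_{L^2}^2+C+C\int_0^te^{-c(t-s)}\gamma(s)^2\,ds,
\end{equation}
where $c,C>0$ do not depend on $t$, the initial data or the source.
\end{theorem}

For the concentric model this is \cite[Theorem 3.3]{BSW} with a bound that is uniform in time. Proposition \ref{prop:unique} adds weak--strong uniqueness for that model. The second theorem provides solutions whose magnetic field does not decay. For $M>0$ and $0<T\le\infty$, consider the dipole
\begin{equation}\label{eq:dipole}
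B_{\rm dip}=\frac{3(m\cdot\hat x)\hat x-m}{|x|^3},\qquad \hat x=\frac x{|x|},\qquad m(t)=M\Big(e_3\cos\frac{\pi t}T+e_1\sin\frac{\pi t}T\Big).
\end{equation}
For $T=\infty$ it is a steady axial dipole.

\begin{theorem}\label{thm:dynamo}
Consider the concentric model with any values of the constants such that $g_*\ne0$, and with any $\theta_b$ and $f_b$. Let $M,\eps>0$. For $T=\infty$, and for every sufficiently large finite $T$, there are a heat source $f\in C(\R;L^{4/3}(\Omega_o))$ and a weak solution with the following properties.
\begin{enumerate}
\item If $T=\infty$, then $f,u,B,\theta$ do not depend on time. If moreover $\theta_b$ and $f_b$ are smooth, one can take $f\ge0$.
\item If $T<\infty$, then $f,u,\theta$ are $T$-periodic and $B(t+T)=-B(t)$.
\item The time average of $\|B-B_{\rm dip}\|^2_{L^2(|x|>R_o)}$ is at most $\eps^2$.
\item No other weak solution has the same data.
\end{enumerate}
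\end{theorem}

No force is added to the momentum equation, and the Lorentz force need not be small. On the other hand, the heat source is constructed together with the solution. It is large and varies on small scales, and we do not claim that the solution is stable. In Theorem \ref{thm:exist} no collision law is prescribed and uniqueness is not claimed. Non-uniqueness in the energy class has been reported already for the Navier--Stokes equations on $\R^3$ \cite{HQSZ}.

\subsection{Related Work}

For rigid bodies in a non-conducting fluid, global weak solutions regardless of collisions are due to San Mart\'in, Starovoitov and Tucsnak \cite{SST} in two dimensions and to Feireisl \cite{Fe} in three. We use the same kind of test functions. One way to pass a collision is to restart with the body stuck to the wall, as Brandt and Nguyen \cite{BN} do for a liquid crystal model; they point out that the kinetic energy might lose compactness at contact. For our system no restart is needed, because the approximate velocities converge strongly through all contacts. This rests on the rigidity statement in Lemma \ref{lem:rigid}, which we have not found in the literature.

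For conducting fluids, Bene\v sov\'a, Ne\v casov\'a, Scherz and Schl\"omerkemper \cite{BNSS} treat one insulating body with $C^2$ boundary up to the first contact. Scherz \cite{Sch} treats several insulating bodies in a compressible fluid for all time. Both assume that $\mu$ is a single constant, so that $B\in H^1$. Jumps of $\mu$ are allowed in \cite{MS,BSW}, but only across fixed interfaces. We handle moving jumps by taking the current as the unknown and correcting the Brinkman penalization \cite{BCM} so that it has an exact energy balance. The lifting of the boundary temperature follows an idea of Hopf \cite{Ho}, and the uniqueness argument is Serrin's \cite{Se}.

Kinematic dynamos, in which the flow is prescribed, go back to Backus \cite{Ba} and Herzenberg \cite{He}. We use the $\alpha$-effect of small helical waves, analyzed by Childress \cite{Ch} and Roberts \cite{Ro} and more recently in \cite{CSV}. G\'erard-Varet \cite{GV} and Bouya \cite{Bo} used it to prove nonlinear instability results for the MHD equations. For dynamos driven by convection there are asymptotic constructions \cite{CS} and rigorous necessary conditions \cite{AG}; we know of no earlier existence proof. Producing a missing force as the Reynolds stress of fast oscillations is a device from control theory \cite{AS} and convex integration \cite{DS}. Control of planar Boussinesq flows through the temperature alone is studied in \cite{NR}.

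\subsection{Outline}
Section \ref{sec:spaces} contains one lemma for each of the unknowns $B$, $\theta$ and $u$. Section \ref{sec:weak} defines weak solutions, proves Theorem \ref{thm:exist}, and specializes to the concentric model. Section \ref{sec:dynamo} proves Theorem \ref{thm:dynamo}. The compactness argument is in Appendix \ref{sec:app}.

\subsection{Notation}
An unmarked norm $\|\cdot\|$ is an $L^2$ norm. We write $\cc V$ for the divergence-free fields in $C_c^\infty(\Omega)$, extended by zero, and $\bb V^k$ for the closure of $\cc V$ in $H^k(\R^3)$. On $\bb V^1$ we have $2\|Dv\|^2=\|\nabla v\|^2$. In Section \ref{sec:weak} and the appendix, $L^p_tX$ refers to an arbitrary bounded time interval.

\section{Function spaces}\label{sec:spaces}

\subsection{Magnetic field}
For a current $j\in\bb V^0$, let $Kj=\curl(-\Delta)^{-1}j$ be its Biot--Savart field. Then $\curl Kj=j$, $\|\nabla Kj\|=\|j\|$, and $|Kj(x)|\le C\|j\||x|^{-2}$ for large $x$. Hence $K:\bb V^0\to L^2(\R^3)$ is compact.

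\begin{lemma}\label{lem:H}
Let $\mu$ be measurable and lie between positive constants. For $j\in\bb V^0$ there is a unique $H_\mu j\in L^2(\R^3)$ with $\curl H_\mu j=j$ and $\dv(\mu H_\mu j)=0$. It satisfies $\|H_\mu j\|\le C\|Kj\|$, depends smoothly on $\mu\in L^\infty$, and
\begin{equation}\label{eq:HK}
\int B\cdot H_\mu j=\int B\cdot Kj\qquad\text{for all divergence-free }B\in L^2(\R^3).
\end{equation}
\end{lemma}

\begin{proof}
The space $\bb G$ of curl-free $L^2$ fields is the orthogonal complement of the divergence-free ones. We need $H\in Kj+\bb G$ with $\mu H\perp\bb G$, and the Lax--Milgram theorem provides exactly one. The operator on $\bb G$ that is inverted depends linearly on $\mu$, which gives smoothness.
\end{proof}

\subsection{Temperature}
The Sobolev and trace inequalities on $\R^3\setminus Z$ (see \cite[Chapter II]{Ga}) are invariant under rigid motions. Thus, uniformly in $\eta\in SE(3)^N$,
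\begin{equation}\label{eq:sob}
\|\varphi\|_{L^6(\Omega_\eta)}+\|\varphi\|_{L^4(\eta_1\partial Z)}\le C\|\nabla\varphi\|_{L^2(\Omega_\eta)},\qquad\varphi\in C_c^\infty(\Omega).
\end{equation}

\begin{lemma}\label{lem:hopf}
For every $\delta>0$ there is $\theta^c\in\Theta+H^1_0(\Omega)$ such that, for all $\eta\in SE(3)^N$, $v\in\cc V$ and $\varphi\in C_c^\infty(\Omega)$,
\[
\Big|\int_{\Omega_\eta}(v\cdot\nabla\theta^c)\varphi\Big|\le\delta\|\nabla v\|\,\|\nabla\varphi\|_{L^2(\Omega_\eta)} .
\]
\end{lemma}

\begin{proof}
Let $\theta_k=(1-\chi_k)\Theta$, where $\chi_k\in C_c^\infty(\Omega;[0,1])$ equals $1$ at distance at least $1/k$ from $\R^3\setminus\Omega$. Integrating by parts and using \eqref{eq:sob}, we bound the integral for $\theta^c=\theta_k$ by
\[
C\big(\|\theta_k\|_{L^3(\Omega)}\|\nabla v\|+\|\theta_kv\|_{L^{4/3}(\eta_1\partial Z)}\big)\|\nabla\varphi\|_{L^2(\Omega_\eta)} .
\]
Clearly $\|\theta_k\|_{L^3(\Omega)}\to0$. Suppose that the surface norm stays away from zero along a sequence of indices $k$, fields $v_k$ with $\|\nabla v_k\|=1$, and positions $\eta^k_1$. Then $\eta_1^k\partial Z$ meets $\Omega$, so we may assume that $\eta_1^k\to\eta_1$ and that $\Theta v_k\wto w$ in $W_0^{1,3/2}(\Omega)$. The trace map $W^{1,3/2}(\R^3)\to L^{4/3}(\partial Z)$ is compact, so $(\Theta v_k)\circ\eta_1^k\to w\circ\eta_1$ in $L^{4/3}(\partial Z)$. The trace of $w$ vanishes a.e.\ outside $\Omega$, and $1-\chi_k(\eta_1^ky)\to0$ whenever $\eta_1y\in\Omega$. Dominated convergence gives a contradiction.
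\end{proof}

\subsection{Velocity}
The next lemma shows that the vorticity in the fluid determines the velocity everywhere, however the bodies touch.

\begin{lemma}\label{lem:rigid}
Let $E_1,\dots,E_N\subset\R^3$ be compact, and let $w\in H^1(\R^3)$ be divergence-free. Suppose that $w$ agrees a.e.\ on each $E_i$ with some $\zeta_i\in\cc R$, and that $\curl w=0$ a.e.\ outside $\bigcup_iE_i$. Then $w=0$.
\end{lemma}

\begin{proof}
Merging sets, we may assume that the $\zeta_i$ are distinct. Removing null sets, we may assume that $E_i$ is the support of the measure $1_{E_i}dx$. On $E_i$ we have $\curl w=c_i$ a.e., where $c_i=\curl\zeta_i$ is a constant vector. So $\curl w$ is bounded and compactly supported, and $w$ is continuous by the Biot--Savart formula. Hence $w=\zeta_i$ at every point of $E_i$.

The zero set of a nonzero rigid field is empty or a line. Therefore all the intersections $E_i\cap E_k$, $i\ne k$, lie in a finite union $Y$ of lines, and $\curl w=\sum_ic_i1_{E_i}$ a.e. Each point outside $Y$ has a neighborhood that meets at most one $E_i$. Since $\dv\curl w=0$, it follows that
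\[
\dv(c_i1_{E_i})=0\quad\text{in }\R^3\setminus Y .
\]
A cutoff that removes the $\delta$-neighborhood of $Y$ has gradient $O(\delta)$ in $L^1_{\rm loc}$, so this identity holds in $\R^3$. Testing it with a function equal to $c_i\cdot x$ near $E_i$ gives $|c_i|^2|E_i|=0$. Thus $\curl w=0$, and $w$ is a harmonic field in $L^2(\R^3)$.
\end{proof}

\section{Weak solutions}\label{sec:weak}

We test the momentum balance with fields that are rigid near the bodies, which removes the tractions. We test Faraday's law with $Kj$, where $j$ vanishes on the insulators, which removes the electric field there. For the temperature we choose $\theta^c\in\Theta+H_0^1(\Omega)$, write $\tau=\theta-\theta^c$ and $\tau_0=\theta_0-\theta^c$, and set
\[
\cc H(\varphi)=\int_{\Omega_\eta}(G-\kappa\nabla\theta^c)\cdot\nabla\varphi+(f-u\cdot\nabla\theta^c)\varphi .
\]

\begin{definition}\label{def:weak}
A weak solution consists of a motion $\eta$ with $\sum_i1_{S_i(t)}\le1_\Omega$ a.e., and of fields $u,B,\theta$ such that the following hold for some $\theta^c$ as above.
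\begin{enumerate}
\item $u\in L_t^\infty L^2\cap L^2_t\bb V^1$, and $u=\xi_i$ a.e.\ on $S_i(t)$.
\item $B=\mu H\in L^\infty_tL^2(\R^3)$, $\dv B=0$, $J=\curl H\in L^2_t\bb V^0$, and $J=0$ a.e.\ on $I(t)$.
\item $1_{\Omega_\eta}\tau\in L_t^\infty L^2\cap L_t^2L^6$ and $1_{\Omega_\eta}\nabla\tau\in L^2_tL^2$. For a.e.\ $t$, $\chi\tau(t)\in H_0^1(\Omega)$ for all $\chi\in C_c^\infty(\R^3\setminus\eta_1(t)Z)$.
\item Let $v,j,\varphi\in C_c^\infty([0,\infty)\times\Omega)$ with $\dv v=\dv j=0$. Suppose that for each $i$ there are $\zeta_i(t)\in\cc R_i$ with $v=\zeta_i$ near $\{(t,x):x\in S_i(t)\}$, and that $j=0$ near $\{(t,x):x\in I(t)\}$. Then
\begin{subequations}\label{eq:weak}
\begin{gather}
\int_0^\infty\!\!\int_\Omega\rho u\cdot\partial_tv+(\rho u\otimes u-B\otimes H-2\nu Du):Dv+\mathsf F\cdot v=-\int_\Omega\rho(0)u_0\cdot v(0),\label{eq:wu}\\
\int_0^\infty\!\!\int_{\R^3}B\cdot K\partial_tj+(u\times B-\sigma^{-1}J)\cdot j=-\int_{\R^3}B_0\cdot Kj(0),\label{eq:wB}\\
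\int_0^\infty\!\!\int_{\Omega_\eta}\tau(\partial_t\varphi+u\cdot\nabla\varphi)-\kappa\nabla\tau\cdot\nabla\varphi+\int_0^\infty\cc H(\varphi)=-\int_{\Omega\setminus Z}\tau_0\varphi(0).\label{eq:wt}
\end{gather}
\end{subequations}
\item For a.e.\ $t$,
\begin{subequations}\label{eq:energy}
\begin{gather}
\frac12\int(\rho|u|^2+\mu^{-1}|B|^2)(t)+\int_0^t\!\!\int\nu|\nabla u|^2+\sigma^{-1}|J|^2\le\frac12\int\rho(0)|u_0|^2+\mu(0)^{-1}|B_0|^2+\int_0^t\!\!\int\mathsf F\cdot u,\\
\frac12\int_{\Omega_\eta}\tau(t)^2+\int_0^t\!\!\int_{\Omega_\eta}\kappa|\nabla\tau|^2\le\frac12\int_{\Omega\setminus Z}\tau_0^2+\int_0^t\cc H(\tau).
\end{gather}
\end{subequations}
\end{enumerate}
\end{definition}

\subsection{Existence}
We prove Theorem \ref{thm:exist} with a single sequence of ordinary differential equations.

\subsubsection{Galerkin approximation}
The embedding of $\bb V^3$ in $C^1$ is compact. Using an orthonormal basis of $\bb V^3$ drawn from $\cc V$, we find finite-dimensional spaces $V_n\subset\cc V$ and linear projections $P_n$ onto them with
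\begin{equation}\label{eq:Pn}
\|v-P_nv\|_{C^1}\le n^{-2}\|v\|_{H^3},\qquad v\in\cc V .
\end{equation}
We choose scalar spaces $W_n\subset C_c^\infty(\Omega)$ and projections, also called $P_n$, in the same way.

Fix $n$, and omit it from the notation for now. For each coefficient $c$, let $\lambda_i^c$ be the mollification of $1_{S_i}\log(c_i/c_f)$ at scale $1/n$. For any $\eta\in SE(3)^N$, even one in which bodies overlap, put
\[
c=c_0\exp\Big(\sum_i\lambda_i^c\circ\eta_i^{-1}\Big).
\]
Here $c_0=c_f$, except that $\mu_0=\mu_e$ outside $\Omega$. These coefficients lie between positive constants independent of $n$ and $\eta$, and they are smooth in $\Omega$. With $a_i=\lambda_i^\rho\circ\eta_i^{-1}$ and $b_i=\lambda_i^\mu\circ\eta_i^{-1}$,
\begin{equation}\label{eq:coef}
\partial_t\rho=-\rho\sum_i\xi_i\cdot\nabla a_i,\qquad\partial_t\mu=-\mu\sum_i\xi_i\cdot\nabla b_i .
\end{equation}

The unknowns are $\eta$, $u\in V_n$, $J\in V_n$ and $\tau\in W_n$. We define $H=H_\mu J$, $B=\mu H$, and the force exchanged between the fluid and body $i$,
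\[
\Gamma_i=n1_{\eta_iS_i}(u-\xi_i)-\tfrac12\rho|u|^2\nabla a_i-\tfrac12\mu|H|^2\nabla b_i .
\]
For all $\zeta\in\cc R_i$, $v,j\in V_n$ and $\varphi\in W_n$ we require
\begin{subequations}\label{eq:gal}
\begin{gather}
\dot\eta_i=\xi_i\circ\eta_i,\qquad\xi_i\in\cc R_i,\qquad\int_{\R^3}\Gamma_i\cdot\zeta=0,\label{eq:ge}\\
\frac d{dt}\int\rho u\cdot v=\int(\rho u\otimes u-B\otimes H-2\nu Du):Dv+\int\Big(\mathsf F-\sum_i\Gamma_i\Big)\cdot v,\label{eq:gu}\\
\frac d{dt}\int B\cdot Kj=\int\big(u\times B-(\sigma^{-1}+n1_I)J\big)\cdot j,\label{eq:gB}\\
\frac d{dt}\int_\Omega\tau\varphi=\int_\Omega\tau u\cdot\nabla\varphi-\int_{\eta_1Z}\tau\varphi-\int_{\Omega_\eta}\kappa\nabla\tau\cdot\nabla\varphi+\cc H(\varphi).\label{eq:gt}
\end{gather}
\end{subequations}
At $t=0$ we take $\eta_i=\mathrm{id}$, and we give the three differentiated integrals the values they have for $u_0$, $B_0$ and $1_{\Omega\setminus Z}\tau_0$. By Cauchy--Schwarz and \eqref{eq:HK}, the initial values of $\int\rho|u|^2$, $\int\mu^{-1}|B|^2$ and $\int\tau^2$ are at most the same integrals of the data.

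Since $|S_i|>0$, the last condition in \eqref{eq:ge} determines $\xi_i$ as a continuous function of $(\eta,u,J)$. By Lemma \ref{lem:H}, the form $\int B\cdot Kj=\int\mu H_\mu J\cdot H_\mu j$ is positive definite on $V_n$ and smooth in $\eta$. The same is true of $\int\rho u\cdot v$. Carath\'eodory's theorem therefore gives a local solution.

\subsubsection{Galerkin energy}
Take $v=u$ in \eqref{eq:gu}. Using \eqref{eq:coef} and $\int\rho u\otimes u:Du=-\frac12\int|u|^2u\cdot\nabla\rho$, we get
\[
\frac d{dt}\frac12\int\rho|u|^2+\nu\|\nabla u\|^2=-\int B\otimes H:Du+\int\Big(\mathsf F-\sum_i\Gamma_i\Big)\cdot u-\frac12\sum_i\int\rho|u|^2\nabla a_i\cdot(u-\xi_i).
\]
In $\Omega$ the field $H$ is smooth by elliptic regularity, and
\[
(B\cdot\nabla)H=J\times B+\tfrac12\nabla(\mu|H|^2)-\tfrac12|H|^2\nabla\mu .
\]
Hence $\int(u\times B)\cdot J=\int B\otimes H:Du-\frac12\int|H|^2u\cdot\nabla\mu$. By \eqref{eq:HK}, the derivative of $\frac12\int\mu^{-1}|B|^2$ is $\int\partial_tB\cdot KJ-\frac12\int|H|^2\partial_t\mu$. So \eqref{eq:gB} with $j=J$ gives
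\[
\frac d{dt}\frac12\int\mu^{-1}|B|^2+\int(\sigma^{-1}+n1_I)|J|^2=\int B\otimes H:Du-\frac12\sum_i\int\mu|H|^2\nabla b_i\cdot(u-\xi_i).
\]
By \eqref{eq:ge}, $\int\Gamma_i\cdot u=\int\Gamma_i\cdot(u-\xi_i)$. When we add the two identities, all terms containing $\nabla a_i$ or $\nabla b_i$ cancel. Taking also $\varphi=\tau$ in \eqref{eq:gt}, we obtain
\begin{equation}\label{eq:gen}
\mathsf E_1'+\mathsf D_1=\int\mathsf F\cdot u,\qquad\mathsf E_2'+\mathsf D_2=\cc H(\tau),
\end{equation}
where
\begin{align*}
\mathsf E_1&=\frac12\int\rho|u|^2+\mu^{-1}|B|^2,&\mathsf D_1&=\nu\|\nabla u\|^2+\int(\sigma^{-1}+n1_I)|J|^2+n\sum_i\int_{\eta_iS_i}|u-\xi_i|^2,\\
\mathsf E_2&=\frac12\int_\Omega\tau^2,&\mathsf D_2&=\int_{\Omega_\eta}\kappa|\nabla\tau|^2+\int_{\eta_1Z}\tau^2 .
\end{align*}

Take $\theta^c$ from Lemma \ref{lem:hopf}. The Coriolis force does no work and $F\subset\Omega_\eta$, so \eqref{eq:sob} and Young's inequality yield
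\[
\mathsf E_1'+\tfrac12\mathsf D_1\le C_1\mathsf D_2+C,\qquad\mathsf E_2'+\tfrac12\mathsf D_2\le C_2\delta^2\mathsf D_1+C(1+\gamma^2).
\]
The constants $C_1,C_2$ do not depend on $\theta^c$. Fix $\delta$ so that $16C_1C_2\delta^2\le1$. Then
\begin{equation}\label{eq:diss}
(\mathsf E_1+4C_1\mathsf E_2)'+\tfrac14\mathsf D_1+C_1\mathsf D_2\le C(1+\gamma^2).
\end{equation}
Poincar\'e's inequality, Lemma \ref{lem:H} and \eqref{eq:sob} give $\mathsf E_k\le C\mathsf D_k$. Thus the approximations satisfy \eqref{eq:absorb}, and $\mathsf D_1,\mathsf D_2$ are bounded in $L^1_t$, uniformly in $n$. Moreover
\[
\|\dot\eta_i\|_{L^2(S_i)}=\|\xi_i\|_{L^2(\eta_iS_i)}\le\|u\|+(\mathsf D_1/n)^{1/2},
\]
so $\eta$ is bounded in $H^1$ on bounded time intervals. In particular the approximate solutions are global.

\subsubsection{Convergence to a weak solution}
We restore the index $n$. Along a subsequence, $\eta^n$ converges locally uniformly to a motion $\eta$, and $\xi_i^n\wto\xi_i$. The fields $u_n,B_n,H_n,\tau_n$ converge weakly-$*$ in $L_t^\infty L^2$, and $\nabla u_n,J_n$ converge weakly in $L^2_tL^2$. The indicator functions of the moving sets converge in $C_tL^p$ for $p<\infty$. The bound on $\mathsf D_1$ then gives $u=\xi_i$ on $S_i(t)$ and $J=0$ on $I(t)$.

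It follows that $\chi=\sum_i1_{S_i(t)}-1_\Omega$ solves $\partial_t\chi+\dv(\chi u)=0$ in $\R^3$. Bounded solutions of the transport equation with a divergence-free velocity in $L^1_tH^1$ are renormalized \cite{DL}. So $\int\max(\chi,0)$ is constant in time, and it is zero initially. The bodies therefore neither overlap nor leave $\Omega$. Consequently the approximate coefficients converge to those of Section \ref{sec:model}, boundedly and in $C_tL^p_{\rm loc}$. This proves (1) and (2) of Definition \ref{def:weak}.

By \eqref{eq:sob}, $1_{\Omega_{\eta^n}}\tau_n\wto1_{\Omega_\eta}\tau$ in $L_t^2L^6$. If a smooth cutoff vanishes near $\eta_1(t)Z$ during a compact time interval, its product with $\tau_n$ is bounded in $L^2H^1_0$ on that interval. Hence $1_{\Omega_{\eta^n}}\nabla\tau_n\wto1_{\Omega_\eta}\nabla\tau$ in $L^2_tL^2$, and (3) holds.

Next let $v,j$ be as in (4). The force $\Gamma^n_i$ is supported within distance $1/n$ of $\eta_i^nS_i$, where $v=\zeta_i$ for large $n$. So $\int\Gamma_i^n\cdot v=0$ by \eqref{eq:ge}. Also $\|\Gamma_i^n\|_{L_t^2L^1}\le Cn$, because $|\nabla a_i|+|\nabla b_i|\le Cn$. Similarly $j=0$ on $I^n$ for large $n$. By \eqref{eq:Pn},
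\begin{equation}\label{eq:consist}
\int\Gamma^n_i\cdot P_nv\to0\quad\text{and}\quad n\int_{I^n}J_n\cdot P_nj\to0\qquad\text{in }L^2_t .
\end{equation}
For the nonlinear terms we need the following lemma, proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:compact}
Along a subsequence, $u_n\to u$ in $L^2_tL^2(\Omega)$, and $B_n\to B$ in $L^2$ on every compact subset of $Q_F=\{(t,x):t\ge0,\ x\in F(t)\}$.
\end{lemma}

Insert $P_nv$, $P_nj$ and $P_n\varphi$ in \eqref{eq:gal} and integrate in time. The support of $Dv$ is a compact subset of $Q_F$, so the Maxwell stress converges by Lemma \ref{lem:compact} and \eqref{eq:Pn}. Every other quadratic term contains the strongly convergent factor $u_n$. With \eqref{eq:consist} we obtain \eqref{eq:wu}, \eqref{eq:wB} and the time-integrated form of \eqref{eq:gt}.

If $Z\neq\emptyset$, the interior of $\eta_1(t)Z$ lies in $\overline\Omega$ and hence in $\Omega$. In that interior the limit of \eqref{eq:gt} reads $\partial_t\tau+\xi_1\cdot\nabla\tau=-\tau$, with zero initial value. Composing with $\eta_1$ shows that $\tau=0$ there. As $|\partial Z|=0$, the limit equation is \eqref{eq:wt}.

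\subsubsection{Limit energy}
Integrate \eqref{eq:gen} over $(0,t)$. The right sides converge. Indeed, $(f,G)(t,\eta^n)$ converges in $L_t^2L^2$ by dominated convergence. Also $u_n\to u$ in $L_t^2L^3$ by interpolation, so $u_n\cdot\nabla\theta^c$ converges in $L_t^2L^{6/5}$. Now multiply by a nonnegative test function of $t$, integrate, and use weak lower semicontinuity on the left. This gives \eqref{eq:energy}. The bound \eqref{eq:absorb} passes to the limit in the same way. Theorem \ref{thm:exist} is proved. \qed

\subsection{The concentric model}\label{sec:conc}
In the rest of this section and in Section \ref{sec:dynamo} we work with the concentric model. Set
\[
\bb U^1=\{v\in\bb V^1:v|_{S_1}\in\cc R_1\},\qquad\bb B^1=\{\mu H_\mu j:j\in\bb V^0\},\qquad\bb T^1=\{\varphi\in H^1(\Omega_o):\varphi|_{\partial\Omega}=0\},
\]
and write $j_A=\curl(\mu^{-1}A)$. We use the regularity theory of the transmission problem in the following form \cite[Proposition 2.6 and its proof]{BSW}: the $H^1$ norm of $H_\mu j$ on each of the three regions is at most $C\|j\|$. Thus these are the spaces of \cite{BSW}, and $\bb B^1\subset L^6(\Omega)$.

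On $\bb X^1=\bb U^1\times\bb B^1\times\bb T^1$ define, for $Y=(v,A,\varphi)$,
\[
\|Y\|_0^2=\int\rho|v|^2+\mu^{-1}|A|^2+\int_{\Omega_o}\varphi^2,\qquad\|Y\|_1^2=\int\nu|\nabla v|^2+\sigma^{-1}|j_A|^2+\int_{\Omega_o}\kappa|\nabla\varphi|^2 .
\]
Let $\bb X^0$ be the completion in the first norm. The second norm defines a positive self-adjoint operator $\cc A$ on $\bb X^0$. It acts on each factor separately, and it has compact resolvent because $K$ is compact. Put $\bb X^s=D(\cc A^{s/2})=\bb U^s\times\bb B^s\times\bb T^s$. By interpolation, $\bb X^{1/2}\subset L^3$ and $\bb X^{3/4}\subset L^4$, where the Lebesgue norms are taken over the core.

The test functions of Definition \ref{def:weak} are dense in $\bb X^1$. For the velocity, subtract a field $\chi(|x|)\omega\times x$ and approximate the remainder in $H_0^1(\Omega_o)$. For the magnetic field, use \eqref{eq:HK}. So \eqref{eq:weak} says that $X=(u,B,\tau)$ satisfies
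\begin{equation}\label{eq:abstract}
\langle\partial_tX+\cc AX,Y\rangle=q(X,X,Y)+l(X,Y)+\langle\cc F,Y\rangle,\qquad Y\in\bb X^1,
\end{equation}
where
\[
q(X,\tilde X,Y)=\int_{\Omega_o}(\rho u\otimes\tilde u-\mu^{-1}B\otimes\tilde B):Dv+\tilde\tau u\cdot\nabla\varphi+\int_\Omega(u\times\tilde B)\cdot j_A .
\]
The bilinear form $l$ collects the Coriolis force, the buoyancy of $\tau$ and the term $u\cdot\nabla\theta^c$, and $\cc F\in L_t^2\bb X^{-1}$ collects the data. We have
\begin{equation}\label{eq:q}
|q(X,\tilde X,Y)|\le C\|X\|_{L^4}\|\tilde X\|_{L^4}\|Y\|_1,\qquad|l(X,Y)|\le C\|X\|_{L^4}\|Y\|_{L^4},\qquad q(X,X,X)=0 .
\end{equation}
The last identity follows by integrating by parts in each region, since $u$ is tangent to $\partial S_1$ and $(B\cdot n)(H\cdot u)$ does not jump there \cite[\S3.1.2]{BSW}.

System \eqref{eq:abstract} is the weak form (3.1), (3.4), (3.5) of \cite{BSW}. It gives $\partial_tX\in L_t^1\bb X^{-1}$. For data in $\bb X^0$, the solution is therefore weakly continuous in $\bb X^0$, attains its data, and satisfies \eqref{eq:energy} for every $t$. So Theorem \ref{thm:exist} contains the existence theorem of \cite{BSW}.

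\begin{proposition}\label{prop:unique}
Let $X$ and $\bar X$ be weak solutions of the concentric model with the same sources, the same $\theta^c$ and the same initial value in $\bb X^0$. If $\bar X\in L^8_tL^4$, then $X=\bar X$.
\end{proposition}

\begin{proof}
Polarizing $q(X,X,X)=0$ gives $q(X,X,Y)=-q(X,Y,X)-q(Y,X,X)$. Hence
\begin{equation}\label{eq:serrin}
|q(X,X,Y)|\le C\|X\|_0^{1/4}\|X\|_1^{7/4}\|Y\|_{L^4}.
\end{equation}
By \eqref{eq:q} and \eqref{eq:serrin}, after mollification in time each solution may be used as a test function for the other. Subtract the two resulting identities from the sum of the energy inequalities. For $W=X-\bar X$, polarization gives $q(X,X,\bar X)+q(\bar X,\bar X,X)=q(W,W,\bar X)$, and so
\[
\frac12\|W(t)\|_0^2+\int_0^t\|W\|_1^2\le\int_0^tl(W,W)-q(W,W,\bar X)\le\int_0^t\|W\|_1^2+C\big(1+\|\bar X\|_{L^4}^8\big)\|W\|_0^2 .
\]
Gr\"onwall's inequality gives $W=0$.
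\end{proof}

The choice of $\theta^c$ is immaterial here. Two choices differ by some $\psi\in\bb T^1$, and testing \eqref{eq:abstract} with $(0,0,\psi)$ converts one thermal energy inequality into the other.

\section{Dynamo solutions}\label{sec:dynamo}

The proof of Theorem \ref{thm:dynamo} has three stages. We choose a target field whose currents flow where the field does not vanish. We then find helical flows that regenerate every field near the target. Finally we drive those flows by the Reynolds stress of much finer convection cells, and close the construction with Schauder's theorem.

\subsection{Setting}
If $T<\infty$, velocities, temperatures and stresses are $T$-periodic, while magnetic fields and electromotive forces change sign after time $T$. Time integrals are averages over $(0,T)$. If $T=\infty$, everything is independent of time. An \emph{amplitude} is a smooth real $T$-periodic function whose support in $x$ lies in a compact subset of $\Omega_o$.

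Let $\cc L=\partial_t+\cc A$, so that $\cc L^{-1}\cc F(t)=\int_0^\infty e^{-s\cc A}\cc F(t-s)\,ds$. Then
\begin{equation}\label{eq:Lc}
\cc L^{-1}:L^{12}_t\bb X^{-1}\to C_t\bb X^{3/4}\quad\text{is compact.}
\end{equation}
Indeed, $\|e^{-s\cc A}\|_{\bb X^{-1}\to\bb X^{4/5}}\le Cs^{-9/10}e^{-cs}$ belongs to $L^{12/11}(0,\infty)$. So bounded sets are mapped to bounded sets of $C_t\bb X^{4/5}$. By the energy estimate the images are also bounded in $L^2_t\bb X^1\cap H_t^1\bb X^{-1}$, and the Arzel\`a--Ascoli theorem applies.

Write $\cc U=C_t\bb U^{3/4}$ and $\cc B=C_t\bb B^{3/4}$. For an electromotive force $\cc E\in L_t^2L^2(\Omega)$, let $\cc G\cc E$ be the image under $\cc L^{-1}$ of the functional $A\mapsto\int\cc E\cdot j_A$. The induction equation becomes
\[
B=\cc T_uB,\qquad\cc T_uB:=\cc G(u\times B).
\]
By \eqref{eq:Lc}, $\cc T_u$ is compact on $\cc B$, with norm at most $C\|u\|_{L_t^\infty L^4}$.

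On $L_t^2\bb B^0$ the operator $\cc L$ is diagonal in an orthonormal basis $e^{i\omega t}A_k$, where the $A_k$ are eigenfunctions of $\cc A$. Let $\cc Y^s$ be the space with norm $|B|_s=\||\cc L|^{s/2}B\|_{L_t^2\bb B^0}$. Then $\cc G$ is bounded from $L^2$ to $\cc Y^1$, and hence compact from $L^2$ to $\cc Y^{1/2}$. Also
\begin{equation}\label{eq:52}
\cc Y^{1/2}\subset L_t^2\bb B^{1/2}\cap H_t^{1/4}\bb B^0\subset L_t^2L^3\cap L_t^4L^2\subset L_t^{5/2}L^{5/2}.
\end{equation}
Put $\beta=(\sigma_f\mu_f)^{-1}$. Testing with $\mu H_\mu\curl\psi$, where $\psi\in C_c^\infty(\Omega_o)$, shows that $\cc AA=-\beta\Delta A$ in $\Omega_o$. So the $A_k$ are smooth in $\Omega_o$. Interior regularity and interpolation give
\begin{equation}\label{eq:int}
\|\chi B\|_{L_t^2H^s}\le C_\chi|B|_s,\qquad0\le s\le2,\quad\chi\in C_c^\infty(\Omega_o).
\end{equation}

\subsection{The target field}

\begin{lemma}\label{lem:target}
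For all sufficiently large $T\le\infty$ there is a smooth $\cc E_*$, supported in a compact subset of $\Omega_o$, such that $B_*=\cc G\cc E_*$ satisfies $|B_*|\ge c>0$ on $\supp\cc E_*$ and $\|B_*-B_{\rm dip}\|_{L^2(|x|>R_o)}\le\eps/2$ at all times.
\end{lemma}

\begin{proof}
Let $r=|x|$ and $m_\perp=m-(m\cdot\hat x)\hat x$. For radial functions $p,\chi$ and $p_1=2p+rp'$, consider
\[
B_m=\curl(p\,m\times x)+\chi\,m\times x=2p\,(m\cdot\hat x)\hat x+p_1m_\perp+\chi\,m\times x .
\]
This field carries no current where $\chi=0$ and $p=c_1+c_2r^{-3}$. Where $\chi=0$, the transmission conditions say that $p$ and $p_1/\mu$ are continuous. Take $p=1$ for $r\le R_i$ and $p=r^{-3}$ for $r\ge R_o$. Continue $p$ a short way into $\Omega_o$ from each side in the form $c_1+c_2r^{-3}$, respecting the transmission conditions, and join the two pieces by a smooth positive function.

The function $p_1$ is nonzero near both ends of $(R_i,R_o)$. So we can choose $\chi\in C_c^\infty(R_i,R_o)$ equal to $1$ on its zero set. Then $B_m\in\bb B^1$, its current is smooth and compactly supported in $\Omega_o$, and $B_m=B_{\rm dip}$ outside the core. In $\Omega_o$,
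\[
|B_m|^2=4p^2(m\cdot\hat x)^2+(p_1^2+r^2\chi^2)|m_\perp|^2\ge c|m|^2 .
\]
Now let $m=m(t)$ be as in \eqref{eq:dipole}, and put $\cc E_*=\sigma^{-1}j_{B_m}$. Then $B_*=\cc L^{-1}\cc AB_m=B_m-\cc L^{-1}\partial_tB_m$. The last term has only the time frequencies $\pm\pi/T$, so it is $O(M/T)$ in $C_t\bb B^2$. Since $\bb B^2\subset H^2_{\rm loc}(\Omega_o)$, it is also uniformly small on $\supp\cc E_*$.
\end{proof}

\subsection{The induction equation}
Fix $T$ and $B_*$ as in Lemma \ref{lem:target}. Let $\Pi$ be the finite-rank spectral projection onto $\{|\cc L|\le\Lambda\}$, and let $\Pi^\perp=\mathrm{Id}-\Pi$. For $\bar B$ in the range of $\Pi$, put
\[
\cc S(u,\bar B)=(\mathrm{Id}-\Pi^\perp\cc T_u)^{-1}\bar B
\]
whenever the inverse exists on $\cc B$. The field $B=\cc S(u,\bar B)$ solves the induction equation if and only if $\Pi\cc T_uB=\bar B$.

\begin{proposition}\label{prop:kin}
Let $\eps'>0$. There are $\Lambda$, a closed ball $\cc K$ in the range of $\Pi$, and a continuous map $\bar B\mapsto U[\bar B]$ from $\cc K$ to a finite-dimensional space of smooth divergence-free flows compactly supported in $\Omega_o$, with the following property. For $\bar B\in\cc K$ and $u=U[\bar B]$, the field $B=\cc S(u,\bar B)$ is defined, and
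\begin{equation}\label{eq:kin}
\Pi\cc T_uB\in\operatorname{int}\cc K,\qquad|B-B_*|_0<\eps' .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the mean electromotive force.}
Consider the linear space of finite sums
\begin{equation}\label{eq:alpha}
\alpha=\sum_{l\ge1}s_la_l^2\,k_l\otimes k_l
\end{equation}
with signs $s_l$, amplitudes $a_l$ and constant unit vectors $k_l$. Let $B$ belong to $\cc K_0=\{|B-B_*|_{1/2}\le\varrho\}$. If $z\in L^2_tL^2(\Omega_o)$ is orthogonal to every $\alpha B$, then $(k\cdot B)(k\cdot z)=0$ a.e.\ for all $k$. So $z=0$ a.e.\ where $B\ne0$. The fields $\alpha B$ therefore approximate $1_{\{B\ne0\}}\cc E_*$ in $L^2$.

By Lemma \ref{lem:target} and \eqref{eq:52}, the set $\{B=0\}\cap\supp\cc E_*$ has measure at most $C\varrho^{5/2}$. Hence $|\cc G(1_{\{B=0\}}\cc E_*)|_{1/2}\le C\varrho^{5/4}$. Fix $\varrho$ so small that this is less than $\varrho/8$, and that $|B-B_*|_0<\eps'/2$ on $\cc K_0$. Then every $B\in\cc K_0$ admits an $\alpha$ with
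\begin{equation}\label{eq:mean}
|\cc G(\alpha B)-B_*|_{1/2}<\varrho/8 .
\end{equation}
This condition is convex in $\alpha$. It is open in $B$ for the topology of $\cc Y^0$, in which $\cc K_0$ is compact. A finite partition of unity thus gives a choice $\alpha=\alpha[B]$ satisfying \eqref{eq:mean} on all of $\cc K_0$. In it, $s_l$ and $k_l$ are fixed, and each $a_l$ is a fixed amplitude times a continuous function of $B$ with values in $[0,1]$.

\emph{Step 2: helical flows.}
Choose orthonormal $e_l',e_l''$ with $e_l'\times e_l''=s_lk_l$. With $n_l=ln$ and $\phi_l=n_lk_l\cdot x$, put
\[
h_l=e_l'\cos\phi_l+e_l''\sin\phi_l,\qquad h_l^*=-e_l'\sin\phi_l+e_l''\cos\phi_l .
\]
Both are eigenfields of $\curl$ with eigenvalue $-s_ln_l$, and $h_l\times h_l^*=s_lk_l$. For $\bar B\in\cc K_0$, take the amplitudes of $\alpha[\bar B]$ and define
\[
U_n=-\sum_ls_l(\beta/n_l)^{1/2}\curl(a_lh_l)=\sum_l(\beta n_l)^{1/2}a_lh_l+O(n^{-1/2}),\qquad\cc T_n=\cc T_{U_n}.
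\]
Plancherel's theorem and $|\zeta|^{1/2}\le|\xi|^{1/2}+|\zeta+\xi|^{1/2}$ give
\[
|\zeta|^{1/2}\Big|\int e^{i\zeta\cdot x}w_1w_2\Big|\le C\big(\|w_1\|_{H^{1/2}}\|w_2\|+\|w_1\|\|w_2\|_{H^{1/2}}\big).
\]
Together with \eqref{eq:int}, this yields
\[
\Big|\iint(U_n\times B)\cdot j_A\Big|\le C\big(|B|_{1/2}|A|_1+|B|_0|A|_{3/2}\big).
\]
The supremum of the left side over $|A|_{3/2}=1$ is $|\cc T_nB|_{1/2}$. On the range of $\Pi^\perp$ we have $|\cdot|_{s-1/2}\le\Lambda^{-1/4}|\cdot|_s$. So, as operators on $\cc Y^{1/2}$,
\begin{equation}\label{eq:Tn}
\|\cc T_n\|\le C,\qquad\|\Pi^\perp\cc T_n\Pi^\perp\|\le C\Lambda^{-1/4},
\end{equation}
with $C$ independent of $n$, $\Lambda$ and $\bar B$.

\emph{Step 3: the $\alpha$-effect.}
Let $\cc K=\{\bar B\in\operatorname{ran}\Pi:|\bar B-\Pi B_*|_{1/2}\le\varrho/2\}$. For large $\Lambda$ it lies in $\cc K_0$. Its elements are smooth in $\Omega_o$. For $\bar B\in\cc K$ put
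\[
b_n=-\sum_ls_l\beta^{-1/2}n_l^{-3/2}\curl\big(a_l(k_l\cdot\bar B)h_l^*\big)=\sum_l(\beta n_l)^{-1/2}a_l(k_l\cdot\bar B)h_l^*+O(n^{-3/2}).
\]
The expressions $(\partial_t-\beta\Delta)b_n$ and $\curl(U_n\times\bar B)$ have the same leading term, namely $\sum_l\beta^{1/2}n_l^{3/2}a_l(k_l\cdot\bar B)h_l^*$. Their difference is a sum of terms $n^{1/2}e^{\pm i\phi_l}\psi$ with $\psi$ bounded in $C_c^\infty(\Omega_o)$. So it is $O(n^{-1/2})$ in $L_t^2H^{-1}$, and therefore $|\cc T_n\bar B-b_n|_1\to0$.

The products $U_n\times b_n$ are bounded. They converge weakly to $\alpha[\bar B]\bar B$, because the terms with $l\ne l'$ oscillate. Using \eqref{eq:Tn}, the compactness of $\cc G$, and $|b_n|_0\to0$, we conclude that
\begin{equation}\label{eq:hom}
\Pi\cc T_n\bar B\to0,\qquad\cc T_n^2\bar B\to\cc G(\alpha[\bar B]\bar B)\qquad\text{in }\cc Y^{1/2}.
\end{equation}
For fixed $\Lambda$, the convergence is uniform on $\cc K$.

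\emph{Step 4: the high modes.}
Take $\Lambda$ so large that the second bound in \eqref{eq:Tn} is at most $1/2$. An element of $\cc B$ in the kernel of $\mathrm{Id}-\Pi^\perp\cc T_n$ lies in $\Pi^\perp\cc Y^1$, so it vanishes by \eqref{eq:Tn}. By the Fredholm alternative, $B=\cc S(U_n,\bar B)$ is defined. It satisfies
\[
B-\bar B=\Pi^\perp\cc T_n\bar B+\Pi^\perp\cc T_n\Pi^\perp(B-\bar B).
\]
Thus $|B-\bar B|_{1/2}\le C$, $|B-\bar B|_0\le C\Lambda^{-1/4}$, and $B=\bar B+\Pi^\perp\cc T_n\bar B+O(\Lambda^{-1/4})$ in $\cc Y^{1/2}$. Apply $\Pi\cc T_n$ and use \eqref{eq:Tn}, \eqref{eq:hom} and \eqref{eq:mean}. As $n\to\infty$,
\[
|\Pi\cc T_nB-\Pi B_*|_{1/2}\le\varrho/8+C\Lambda^{-1/4}+o(1).
\]
Choose $\Lambda$ large, then $n$ large, and set $U[\bar B]=U_n$.
\end{proof}

Since $\cc K$ is compact, there is $\delta_0>0$ such that the inverse defining $\cc S(u,\bar B)$ exists and is uniformly bounded, and \eqref{eq:kin} remains true, whenever
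\begin{equation}\label{eq:robust}
\|\cc T_{u-U[\bar B]}\|_{\cc B\to\cc B}\le\delta_0 .
\end{equation}

\subsection{The momentum equation}
Buoyancy acts only in the radial direction, but it can balance the Stokes operator on any poloidal flow. Let $\psi$ be an amplitude and
\begin{equation}\label{eq:pol}
O=\curl\curl(\psi x)=\nabla(\psi+x\cdot\nabla\psi)-x\Delta\psi .
\end{equation}
Then $\Delta O=\curl\curl(x\Delta\psi)$. Hence, up to the gradient of an amplitude,
\begin{equation}\label{eq:vartheta}
\rho_f\partial_tO-\nu\Delta O=\rho_f\vartheta g,\qquad\vartheta=-\frac{|x|}{\rho_fg_*}\Delta(\rho_f\partial_t\psi-\nu\Delta\psi).
\end{equation}
The next lemma shows that the Reynolds stresses of such flows approximate every force.

\begin{lemma}\label{lem:stress}
Consider the finite sums
\begin{equation}\label{eq:stress}
\mathsf R=\sum_{l\ge1}c_l^2\,d_l\otimes d_l,\qquad d_l=x-(k_l\cdot x)k_l,
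\end{equation}
with amplitudes $c_l$ and constant unit vectors $k_l$. Identify $\mathsf R$ with the functional $v\mapsto\int\rho_f\mathsf R:Dv$. These functionals are dense in $L_t^{12}\bb U^{-1}$.
\end{lemma}

\begin{proof}
They form a convex cone. If it were not dense, the Hahn--Banach theorem would give a nonzero $z\in L_t^{12/11}\bb U^1$ with $\iint\mathsf R:Dz\le0$ for all $\mathsf R$. Then, at a.e.\ $(t,x)$ with $x\in\Omega_o$, we have $d\cdot(Dz)d\le0$ for all $d=x-(k\cdot x)k$ with $|k|=1$.

Given a unit vector $e$ with $e\cdot x\ne0$, choose $k\perp e$ with $x\in\operatorname{span}(e,k)$. Then $d=(e\cdot x)e$. So $Dz$ is negative semidefinite. It is also traceless, and therefore $Dz=0$ in $\Omega_o$. Since $Dz=0$ in $S_1$ too, $z=0$, a contradiction.
\end{proof}

\subsection{Complete proof}

\begin{proof}[Proof of Theorem \ref{thm:dynamo}]
Let $\theta^0\in H^1(\Omega_o)$ be the harmonic function with boundary data $\theta_b$ and $f_b$. Define
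\[
\langle\cc N(u,B),v\rangle=\int_{\Omega_o}(\rho u\otimes u-\mu^{-1}B\otimes B):Dv+\rho\,\theta^0g\cdot v-\int_\Omega\rho(\ell\times u)\cdot v .
\]
The map $\cc N:\cc U\times\cc B\to L_t^{12}\bb U^{-1}$ is Lipschitz on bounded sets. Apply Proposition \ref{prop:kin} with $\eps'=\eps/(2\sqrt{\mu_e})$. Let $\cc W$ be the closed ball of radius $\delta$ about $0$ in $\cc U$, with $\delta$ so small that $\|\cc T_w\|_{\cc B\to\cc B}\le\delta_0/2$ on $\cc W$.

\emph{Choice of the stress.} For $(w,\bar B)\in\cc W\times\cc K$ put
\[
u^0=U[\bar B]+w,\qquad B^0=\cc S(u^0,\bar B),\qquad\cc D=U[\bar B]-\cc L^{-1}\cc N(u^0,B^0).
\]
The defect $\cc D$ is continuous in $(w,\bar B)$. Its values lie in $\cc L^{-1}(L^{12}_t\bb U^{-1})$, and by \eqref{eq:Lc} they form a relatively compact subset of $\cc U$. By Lemma \ref{lem:stress}, the closure of this set is covered by finitely many open balls of radius $\delta/2$ with centers of the form $\cc L^{-1}\mathsf R$. A partition of unity gives $\mathsf R=\mathsf R[w,\bar B]$ of the form \eqref{eq:stress} with
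\begin{equation}\label{eq:defect}
\|\cc L^{-1}\mathsf R-\cc D\|_{\cc U}\le\delta/2 .
\end{equation}
Here the $k_l$ are fixed, and each $c_l$ is a fixed amplitude times a continuous function of $(w,\bar B)$ with values in $[0,1]$.

\emph{Convection cells.} Let $O_n$ be given by \eqref{eq:pol} with $\psi=\sqrt2\sum_l(ln)^{-2}c_l\sin(lnk_l\cdot x)$. Then $O_n$ differs from $\sqrt2\sum_lc_ld_l\sin(lnk_l\cdot x)$ by at most $C/n$. So $O_n$ is bounded, and at each time both $O_n$ and $O_n\otimes O_n-\mathsf R$ tend to zero weakly-$*$ in $L^\infty$. This holds even if $(w,\bar B)$ varies with $n$, so all the limits below are uniform on $\cc W\times\cc K$.

A bounded sequence in $\cc U$ or $\cc B$ takes its values in a compact subset of $L^2$. Its product with $O_n$ therefore tends to zero weakly in $L_t^{12}L^2$. By \eqref{eq:Lc}, $\|\cc T_{O_n}\|_{\cc B\to\cc B}\to0$. For large $n$ the flow $u=u^0+O_n$ thus satisfies \eqref{eq:robust}, and $B=\cc S(u,\bar B)$ satisfies $B-B^0\to0$ in $\cc B$. For the same reasons $\cc N(u,B)-\cc N(u^0,B^0)-\mathsf R\wto0$ in $L_t^{12}\bb U^{-1}$. By \eqref{eq:Lc} and \eqref{eq:defect}, we can fix $n$ so large that
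\[
\|\cc L^{-1}\cc N(u,B)-U[\bar B]\|_{\cc U}\le\delta\qquad\text{for all }(w,\bar B)\in\cc W\times\cc K .
\]

\emph{The fixed point.} By this bound and \eqref{eq:kin}, the map
\[
(w,\bar B)\longmapsto\big(\cc L^{-1}\cc N(u,B)-U[\bar B],\ \Pi\cc T_uB\big)
\]
sends $\cc W\times\cc K$ into itself. It is continuous, and it is compact by \eqref{eq:Lc}. Schauder's theorem gives a fixed point, at which
\[
B=\cc T_uB,\qquad\cc Lu=\cc N(u,B)+\cc LO_n .
\]
By \eqref{eq:vartheta}, $\cc LO_n$ is the buoyancy force of an amplitude $\vartheta$. So the induction and momentum equations hold with $\theta=\theta^0+\vartheta$. This temperature has the prescribed boundary data, and it solves the heat equation with source
\[
f=\partial_t\vartheta-\kappa_f\Delta\vartheta+u\cdot\nabla\theta\in C_tL^{4/3}(\Omega_o)\subset C_t(\bb T^1)' .
\]
The triple $X=(u,B,\theta-\theta^c)$ lies in $C_tL^4\cap L_t^2\bb X^1\cap H_t^1\bb X^{-1}$. It therefore satisfies \eqref{eq:energy} with equality and is a weak solution. The time symmetries in (1) and (2) hold by construction. Property (3) follows from Lemma \ref{lem:target} and \eqref{eq:kin}, and (4) follows from Proposition \ref{prop:unique}.

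\emph{The sign of the source.} Let $T=\infty$ and let $\theta_b,f_b$ be smooth, so that $\nabla\theta$ is bounded. In $\Omega_o$ the velocity solves the Stokes system with smooth boundary values and right side in $L^{3/2}$. Hence $u\in W^{2,3/2}\subset W^{1,3}$ \cite[Chapter IV]{Ga}. By Morrey's inequality on spheres, $s(r)=\sup_{|x|=r}|u|$ belongs to $L^3(R_i,R_o)$. We have $|f|\le C(1+s(|x|))$. Solve
\[
\kappa_fy'=sy+C(1+s),\qquad y(R_i)=0,
\]
and put $\Psi(x)=\int_{|x|}^{R_o}y$. Adding $\Psi$ to $\theta$ preserves the boundary data and changes the buoyancy force by a gradient. Since $y\ge0$, it increases the source by
\[
u\cdot\nabla\Psi-\kappa_f\Delta\Psi\ge\kappa_fy'-sy=C(1+s).
\]
The new source is nonnegative and lies in $L^3(\Omega_o)$.
\end{proof}

\appendix
\section{Technical results}\label{sec:app}
\subsection{Compactness}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
We work on a bounded time interval, with the Galerkin solutions of Section \ref{sec:weak}.

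\emph{Step 1: convergence in the fluid at fixed times.}
Let $\psi$ be a smooth compactly supported vector field with $[t_1,t_2]\times\supp\psi\subset Q_F$, and let $v=\curl\psi$. During $[t_1,t_2]$ the field $v$ vanishes near all the bodies, so \eqref{eq:consist} holds there with $j=v$. By \eqref{eq:gu} and \eqref{eq:gB}, the functions
\[
t\mapsto\int\rho_nu_n\cdot P_nv,\qquad t\mapsto\int B_n\cdot KP_nv
\]
are bounded in $H^1(t_1,t_2)$. For large $n$ they differ by $O(n^{-2})$ from $\rho_f\int u_n\cdot\curl\psi$ and $\int B_n\cdot\psi$. The latter two integrals therefore converge uniformly on $[t_1,t_2]$, and their limits are identified by weak convergence. Using countably many intervals and fields $\psi$, and the uniform $L^2$ bounds, we find that for a.e.\ $t$
\begin{equation}\label{eq:fixedt}
\curl u_n(t)\to\curl u(t)\quad\text{and}\quad B_n(t)\to B(t)\qquad\text{in }\cc D'(F(t)).
\end{equation}
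By the bound on $\mathsf D_1$, after passing to a subsequence we also have, for a.e.\ $t$,
\begin{equation}\label{eq:fixedr}
\|u_n(t)-\xi_i^n(t)\|_{L^2(\eta_i^n(t)S_i)}\to0 .
\end{equation}

\emph{Step 2: times of bounded dissipation.}
Fix $t$ at which \eqref{eq:fixedt} and \eqref{eq:fixedr} hold, and at which $u(t)\in\bb V^1$ is rigid on each body. Consider any subsequence along which $\mathsf D_1^n(t)$ is bounded. Then $u_n(t)$ is bounded in $\bb V^1$ and precompact in $L^2$. Let $\tilde u\in\bb V^1$ be a limit point. By \eqref{eq:fixedr}, the fields $\xi_i^n(t)$ are bounded and $\tilde u$ is rigid on each $S_i(t)$.

Hence $w=\tilde u-u(t)$ is rigid on each $S_i(t)$. It is curl-free in $F(t)$ by \eqref{eq:fixedt}, and $\nabla w=0$ a.e.\ outside $\Omega$. Lemma \ref{lem:rigid} gives $w=0$. So $u_n(t)\to u(t)$ in $L^2$ along the subsequence.

Let $\cc C\subset Q_F$ be compact, with slices $\cc C_t$. For large $n$ we have $\dv B_n=0$ and $\curl B_n=\mu_fJ_n$ in a fixed neighborhood of $\cc C_t$. Along the same subsequence $B_n(t)$ is thus bounded in $H^1$ near $\cc C_t$. By \eqref{eq:fixedt} it converges to $B(t)$ in $L^2(\cc C_t)$.

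\emph{Step 3: integration in time.}
The functions $e_n(t)=\|u_n(t)-u(t)\|^2+\|B_n(t)-B(t)\|^2_{L^2(\cc C_t)}$ are uniformly bounded. By Step 2, $e_n1_{\{\mathsf D_1^n\le\lambda\}}\to0$ a.e.\ for every $\lambda$. The set $\{\mathsf D_1^n>\lambda\}$ has measure at most $C/\lambda$. Dominated convergence gives $\limsup_n\int e_n\,dt\le C/\lambda$, and we let $\lambda\to\infty$.
\end{proof}

\end{document}
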